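\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ord}{Ord}
\newcommand{\ii}{{\rm i}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}

\title{A short proof of Maier's differential equations\\ for modular forms of levels 2, 3 and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maier showed that on each of the groups $\Gamma_0(N)$, $N=2,3,4$, three weight-$1$ forms and a weight-$2$ quasi-modular form obey a nonlinear first-order system, and that the last of them obeys a generalized Chazy equation. A short proof of the whole theorem is given. For all three levels at once, the system is reduced to the statement that two modular functions have no poles. The Chazy equations then follow in a few lines. No dimension formula, Eisenstein basis or Picard--Fuchs equation is used, and no Fourier coefficient beyond the leading one is compared. The argument extends to every triangle group with a cusp.
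\end{abstract}

\section{General introduction}

In this article we give a short proof of a theorem of Maier~\cite[Thm.~2.3]{Maier}. The theorem carries Ramanujan's differential equations for $E_2,E_4,E_6$, and Chazy's equation for~$E_2$, from the full modular group to $\Gamma_0(2)$, $\Gamma_0(3)$ and~$\Gamma_0(4)$.

Earlier proofs of the theorem, or of parts of it, use one of three methods.
\begin{enumerate}
\item One places both sides of each equation in a space of modular forms of known dimension, and matches $q$-expansions (cf.~\cite[\S\,5]{Zagier}). Maier does this level by level~\cite[\S\S\,3,\,4,\,6.1]{Maier}. He needs the multiplier system of~$\eta$, previously tabulated values of Hauptmoduls, and bases in weights up to~$6$. The Chazy equations take further linear algebra, in weights $12$ and~$20$.
\item One starts from the uniformization of a triangle group by hypergeometric functions, or from the associated Halphen system. See \cite[\S\S\,6.2,\,7]{Maier} and Doran et al.~\cite{DGMS}. Ashok, Jatkar and Raman~\cite{AJR} take the Halphen system from~\cite{DGMS}, and deduce Maier's third-order equations for groups with a single cusp, without computer algebra.
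\item One uses series or theta identities adapted to a single level. The level-$2$ system goes back to Ramamani~\cite{Ramamani}; its third-order equation was found by Ablowitz, Chakravarty and Hahn~\cite{ACH}. Level~$3$ has been treated by Huber~\cite{Huber} and Matsuda~\cite{Matsuda}. (For other systems of levels $2$ and~$3$, see~\cite{Nikdelan}.)
\end{enumerate}

The proof below assumes only the formula for $\eta(-1/\tau)$ and the basic facts about the compact Riemann surface~$X_0(N)$. Two eta products are exchanged by the Fricke involution. This symmetry shows that they are modular, that a power~$t$ of their quotient is a Hauptmodul, and that $t=-1$ at the third fixed point. The differential system then amounts to two applications of Liouville's theorem. Finally, the elimination leading to the Chazy equations, which was set aside in~\cite[\S\,4]{Maier} as too long, is done directly.

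The ingredients have precedents. The Fricke symmetry is recorded in \cite[Prop.~3.2]{Maier} and used by Alim et al.~\cite{ASYZ}. Building forms from $t$ and its derivative is classical; see \cite[Thm.~2]{DGMS}. Our second use of Liouville's theorem is a variant of the classical determination of a Schwarzian derivative from its poles (cf.~\cite{Ford}), arranged so that no principal part has to be computed. The two variables and the covariant derivative used in the elimination are, up to normalization, those of~\cite{AJR}. What we contribute is the short route through these ideas, and the factored form of the elimination.

\section{Notation and the theorem}
\label{sec:statement}

Let $\tau$ lie in the upper half plane~$\HH$, and let $q=\exp(2\pi\ii\tau)$. A dot means ${\rm d}/{\rm d}\tau$ and a prime means $q\,{\rm d}/{\rm d}q$. As usual, $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ and $E_2=24\,\eta'/\eta$. We abbreviate $\eta(d\tau)$ to~$[d]$. The levels $N=2,3,4$ are paired with the signatures $r=4,3,2$, in that order.

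If $M\in{\it SL}(2,\mathbf R)$ has lower row $(m,n)$, put $j=m\tau+n$ and $F|_kM=j^{-k}F\circ M$. Modular forms are holomorphic, including at the cusps, and may have any multiplier system. The order $\Ord_pF$ is measured in a local parameter on the quotient curve. Thus at a point of~$\HH$ whose stabilizer has order~$e$ (modulo $\pm I$), it is the usual order divided by~$e$. At a cusp $M(\ii\infty)$ of width~$h$, it is the leading exponent of $F|_kM$ in $q_h=\exp(2\pi\ii\tau/h)$. Orders add under multiplication, and the orders of a modular function (weight~$0$, trivial multiplier) are integers.

We quote three textbook facts; see \cite[Chaps.~1--3]{DS}.
\begin{itemize}
\item[(F1)] $\eta(-1/\tau)=(-\ii\tau)^{1/2}\eta(\tau)$.
\item[(F2)] $X_0(N)$ is a compact Riemann surface. For $N=2,3,4$ its cusps are $\ii\infty$ (width~$1$), $0$ (width~$N$), and, if $N=4$, also~$\frac12$.
\item[(F3)] On a compact Riemann surface, a meromorphic function with no pole is constant, and one with a single, simple pole takes each value exactly once, counting multiplicity.
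\end{itemize}

The \emph{third fixed point} of $\Gamma_0(N)$ is the class of
\begin{equation}
\label{eq:P}
P=\tfrac12+\ii\sqrt{\tfrac1N-\tfrac14},\qquad\text{which satisfies}\quad NP^2-NP+1=0.
\end{equation}
It is fixed by $\left(\begin{smallmatrix}1&-1\\N&1-N\end{smallmatrix}\right)$, of trace $2-N$. So $P$ is elliptic of order $e=2,3$ for $N=2,3$, and is the cusp~$\frac12$ for $N=4$, in which case we put $e=\infty$. In every case
\begin{equation}
\label{eq:e}
1-1/e=2/r.
\end{equation}
(In \cite[\S\,2]{Maier} the two elliptic points are named by their ${\it SL}(2,\mathbf Z)$-equivalents $\ii$ and $\exp(2\pi\ii/3)$. The matrix above is the one in \cite[Table~3]{Maier}.)

\begin{definition}
For a holomorphic function $u$, let $u_4=\dot u-u^2$ and $u_{k+2}=\dot u_k-kuu_k$. For a function $\chi$ on $\mathbf Z/N\mathbf Z$, given as the list $\chi(0),\dots,\chi(N-1)$, let
\[
\sigma_1(n;\chi)=\sum_{d\mid n}\chi(d)\,d,\qquad
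\sigma_1^{\rm c}(n;\chi)=\sum_{d\mid n}\chi(n/d)\,d.
\]
\end{definition}

\begin{theorem}[Maier]
\label{thm:main}
Let $(N,r)$ be $(2,4)$, $(3,3)$ or $(4,2)$.
\begin{enumerate}
\item The function $\E_r$ given by
\begin{align*}
\E_4&=\tfrac13\bigl[4E_2(q^2)-E_2(q)\bigr]\\
&=1+8\sum_{n\ge1}\sigma_1(n;-1,1)q^n=1+8\sum_{n\ge1}\sigma_1^{\rm c}(n;-3,1)q^n,\\
\E_3&=\tfrac18\bigl[9E_2(q^3)-E_2(q)\bigr]\\
&=1+3\sum_{n\ge1}\sigma_1(n;-2,1,1)q^n=1+3\sum_{n\ge1}\sigma_1^{\rm c}(n;-8,1,1)q^n,\\
\E_2&=\tfrac13\bigl[4E_2(q^4)-E_2(q^2)\bigr]\\
&=1+4\sum_{n\ge1}\sigma_1(n;-1,0,1,0)q^n=1+8\sum_{n\ge1}\sigma_1^{\rm c}(n;-3,0,1,0)q^n
\end{align*}
is quasi-modular on $\Gamma_0(N)$, of weight $2$ and depth $\le1$. Moreover, $u=(2\pi\ii/r)\E_r$ solves the generalized Chazy equation $p_r=0$, where
\begin{align*}
p_4=p_2&=u_4u_8-u_6^2+8u_4^3,\\
p_3&=u_4u_8^2-u_6^2u_8+24u_4^3u_8-15u_4^2u_6^2+144u_4^5.
\end{align*}
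\item There are weight-$1$ forms $\A_r,\B_r,\C_r$ on $\Gamma_0(N)$, with multiplier systems, the first being possibly a multivalued root of a form, which have the following properties.
\begin{enumerate}
\item Their $r$th powers are single-valued forms of weight $r$, and $\A_r^r=\B_r^r+\C_r^r$.
\item They vanish only on the classes of $P$, $0$, $\ii\infty$ respectively, each to order $1/r$.
\item They satisfy the system
\begin{subequations}
\label{eq:sys}
\begin{align}
(\A_r^r)'&=\E_r\A_r^r-\A_r^2\B_r^r,\label{eq:sysa}\\
(\B_r^r)'&=\E_r\B_r^r-\A_r^2\B_r^r,\label{eq:sysb}\\
(\C_r^r)'&=\E_r\C_r^r,\label{eq:sysc}\\
r\E_r'&=\E_r^2-\A_r^{4-r}\B_r^r,\label{eq:sysd}
\end{align}
\end{subequations}
and $p_r=0$ follows from this system by elimination.
\end{enumerate}
\end{enumerate}
\end{theorem}

Parts (2a) and (2b) are proved in \S\,\ref{sec:forms}, the system in~\S\,\ref{sec:system}, and part~(1) in~\S\,\ref{sec:chazy}. Section~\ref{sec:triangle}, which is not needed for Theorem~\ref{thm:main}, applies the same argument to triangle groups.

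\section{The modular forms and their zeroes}
\label{sec:forms}

The forms are those of the Borweins~\cite{Borwein}, written as eta products as in \cite[Def.~3.1]{Maier}.

\begin{definition}
\label{def:abc}
Let
\begin{gather*}
\B_4=\B_2=[1]^4/[2]^2,\qquad \B_3=[1]^3/[3],\\
\C_4=2^{3/2}\,[2]^4/[1]^2,\qquad \C_3=3\,[3]^3/[1],\qquad \C_2=4\,[4]^4/[2]^2.
\end{gather*}
Dropping the subscript $r$ from now on, put
\[
b=\B^r,\qquad c=\C^r,\qquad a=b+c,\qquad t=c/b,\qquad \E=c'/c.
\]
Let $\A=a^{1/r}$, with the branch that equals $1$ at $\ii\infty$.
\end{definition}

By the product for $\eta$, the functions $b,c$ have period~$1$ and no zeroes on~$\HH$. They begin $b=1+O(q)$ and $c=\kappa q+O(q^2)$, with $\kappa>0$. Let $W\tau=-1/(N\tau)$. Fact (F1) gives $[d](W\tau)=(-\ii N\tau/d)^{1/2}\,[N/d](\tau)$, and hence
\begin{equation}
\label{eq:fricke}
\B(W\tau)=-\ii\sqrt N\,\tau\,\C(\tau),\qquad
\C(W\tau)=-\ii\sqrt N\,\tau\,\B(\tau).
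\end{equation}

\begin{proposition}
\label{prop:zeroes}
The functions $a,b,c$ are forms of weight $r$ on $\Gamma_0(N)$, with a common multiplier system whose values are $(\pm1)^r$. Each has exactly one zero on $X_0(N)$, of order $1$, located at $P$, $0$, $\ii\infty$ respectively.
\end{proposition}

\begin{proof}
\emph{Modularity.} As is well known, $\Gamma_0(N)$ is generated by $-I$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. (Take a lower row $(m,n)$ with $m\ne0$. Right multiplication by a power of~$T$ makes $0<|n|\le|m|/2$, strictly if $N=4$ because $n$ is then odd. A power of~$U$ then replaces $|m|$ by a number at most $N|n|/2<|m|$. Repeat until $m=0$.) Since $WU\tau=W\tau-1$, we have $c(WU\tau)=c(W\tau)$. By~\eqref{eq:fricke} this says that $b|_rU=b$, and likewise $c|_rU=c$. So $a,b,c$ are fixed by $T$ and~$U$, and are multiplied by $(-1)^r$ under~$-I$.

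\emph{The zeroes of $b$ and $c$.} Their orders are $0,1$ at~$\ii\infty$, and so by~\eqref{eq:fricke} are $1,0$ at the cusp~$0$. If $N=4$ then $c$ is odd in~$q$, i.e., $c(\tau+\frac12)=-c(\tau)$. Thus $c$ has order~$0$ at $\pm\frac12$, as it does at~$0$. So does~$b$, by~\eqref{eq:fricke}, because $W$ exchanges $\pm\frac12$.

\emph{The zero of $a$.} The modular function $t$ therefore has just one pole, a simple one at~$0$, and it takes each value exactly once. We have $t\circ W=1/t$ by~\eqref{eq:fricke}, and $WP=P-1$ by~\eqref{eq:P}. Hence $t(P)=\pm1$. On the line $\Re\tau=\frac12$, which contains~$P$ or ends at it, $q$ is negative and every factor $1-q^n$ is positive, so $t<0$. Thus $t(P)=-1$, and $a=(1+t)b$ has a simple zero at~$P$ and no other.
\end{proof}

Taking $r$th roots gives parts (2a) and (2b) of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}(2c)}
\label{sec:system}

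The following standard lemma holds on any Fuchsian group~$\Gamma$.

\begin{lemma}
\label{lem:cov}
Let $F$ be a weight-$1$ form on $\Gamma$ with no zeroes on $\HH$, and let $v=\dot F/F$. Then $v$ is quasi-modular of weight $2$ and depth $\le1$, with $v|_2M=v+\dot j/j$ for $M\in\Gamma$. Also, $\dot v-v^2$ is a weight-$4$ form with trivial multiplier, which vanishes at every cusp where $F$ does not.
\end{lemma}

\begin{proof}
For any $M\in{\it SL}(2,\mathbf R)$, the logarithmic derivative of $F|_1M$ is $v_M=v|_2M-\dot j/j$. Since $\ddot j=0$ and ${\rm d}(M\tau)/{\rm d}\tau=j^{-2}$, one more differentiation gives
\[
\dot v_M-v_M^2=(\dot v-v^2)|_4M.
\]
If $M\in\Gamma$ then $v_M=v$, which yields both transformation laws. If $M(\ii\infty)$ is a cusp where $F$ has order~$\mu$, then $v_M$ is a power series in~$q_h$ with constant term $2\pi\ii\mu/h$. So $\dot v_M-v_M^2$ is a power series in~$q_h$, with no constant term if $\mu=0$.
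\end{proof}

Now put
\[
f=t'/t,\qquad g=\E^2-r\E'.
\]
The modular function $t$ has its zero and pole at cusps, so $f$ is a weight-$2$ form with trivial multiplier. Apply the lemma to $F=\C$, for which $v=(2\pi\ii/r)\E$ and $\dot v-v^2=-(2\pi\ii/r)^2g$. It shows that $g$ is a weight-$4$ form with trivial multiplier, vanishing at every cusp except~$\ii\infty$. Both $f$ and~$g$ equal~$1$ at~$\ii\infty$.

\begin{proposition}
\label{prop:two}
$f^r/a^2=1$ and $(1+t)g/f^2=1$.
\end{proposition}

\begin{proof}
Both quotients are modular functions equal to $1$ at~$\ii\infty$. By (F3), it suffices to show that they have no poles.

The first can have a pole only at~$P$, where $1+t$ has order~$1$. Differentiation in~$\tau$ lowers this order by $1/e$ (so at a cusp, not at all). Hence $\Ord_Pf=2/r$ by~\eqref{eq:e}, and $\Ord_Pf^r=2=\Ord_Pa^2$. Thus $f^r=a^2$. In particular, $f$ vanishes only at~$P$.

The second can then have poles only at $0$ and~$P$. At~$0$, the simple pole of $1+t$ is cancelled by the zero of~$g$. At~$P$, the order is the integer
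\[
1+\Ord_Pg-4/r.
\]
This exceeds $-1$: for $r=3,4$ because $4/r<2$, and for $r=2$ because $P$ is a cusp, where $g$ vanishes. So it is non-negative.
\end{proof}

Taking roots near $\ii\infty$, we get $f=\A^2$ and $g=f^2b/a=\A^{4-r}\B^r$. The latter is~\eqref{eq:sysd}. Equation~\eqref{eq:sysc} is the definition of~$\E$. Next, $b'/b=c'/c-t'/t=\E-\A^2$, which is~\eqref{eq:sysb}. Adding \eqref{eq:sysb} and~\eqref{eq:sysc} gives~\eqref{eq:sysa}. This proves the system.

\begin{remark}
It also follows that $\A_4^2=f$ and $\A_3=a/f$ are single-valued. So is~$\A_2$, since $a$ has no zeroes on~$\HH$ when $r=2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}(1)}
\label{sec:chazy}

The function $\E$ is quasi-modular by Lemma~\ref{lem:cov}. Since $[d]'/[d]=(d/24)E_2(q^d)$, Definition~\ref{def:abc} gives the stated expressions for~$\E$ in terms of~$E_2$. The divisor sums follow by substitution, because for $n\ge1$ the coefficient of $q^n$ in $E_2(q^m)$ is
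\[
-\frac{24}{m}\sum_{d\mid n,\ m\mid d}d\;=\;-24\sum_{d\mid n,\ m\mid(n/d)}d.
\]

It remains to derive $p_r=0$ from the system~\eqref{eq:sys}. By analytic continuation we may work near~$\ii\infty$, where $\A\ne0$. For $F$ homogeneous of degree~$k$ in $\A,\B$, let $\delta F=\dot F-kuF$. This operator obeys the product rule. Put
\[
x=(2\pi\ii/r)\,\A^2,\qquad z=(2\pi\ii/r)\,\A^{2-r}\B^r.
\]
Then \eqref{eq:sysa}, \eqref{eq:sysb} and \eqref{eq:sysd} read
\begin{equation}
\label{eq:xz}
\delta\A=-z\A,\qquad \delta\B=-x\B,\qquad u_4=-xz.
\end{equation}
Hence $\delta x=-2xz$ and $\delta z=(r-2)z^2-rxz$. Let $s=rx+(4-r)z$. Since $u_6=\delta u_4$ and $u_8=\delta u_6$, we find
\begin{equation}
\label{eq:s}
u_6=-su_4,\qquad u_8=(s^2-\delta s)\,u_4,
\end{equation}
where
\[
\delta s=(4-r)(r-2)z^2-r(6-r)xz.
\]
\begin{itemize}
\item $r=4$ or $2$. Here $\delta s=8u_4$, so $u_4u_8=u_6^2-8u_4^3$. This is $p_r=0$.
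\item $r=3$. Here $s=3x+z$ and $\delta s=z^2-9xz$, so $u_8=(9x^2+15xz)u_4$. Therefore
\[
u_8+15u_4^2=9x^2u_4,\qquad u_8+12u_4^2=3xsu_4=-3xu_6.
\]
It follows that $u_4(u_8+12u_4^2)^2=u_6^2(u_8+15u_4^2)$. Multiplied out, this is $p_3=0$.
\end{itemize}
The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Extension to triangle groups}
\label{sec:triangle}

The same steps prove Maier's generalization \cite[Thm.~7.1]{Maier}. The Picard--Fuchs equation, which is his starting point, is here obtained in the course of the proof.

Let $\Gamma$ be a triangle group of signature $(1/\alpha,1/\beta,\infty)$, where $\alpha+\beta<1$. Call its vertices $P,Q,\ii\infty$, and let the last have width~$\upsilon$. Let $t$ be the Hauptmodul with the values $-1,\infty,0$ at these vertices, and put
\[
\rho=2/(1-\alpha-\beta),\qquad \phi=t^{\alpha+\beta}(1+t)^{1-\alpha}.
\]
The hypergeometric equation
\begin{equation}
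\label{eq:PF}
(\phi\,\C_t)_t+\frac{\phi\,\C}{\rho^2t^2(1+t)}=0
\end{equation}
has the double exponent $1/\rho$ at $t=0$. So it has a unique solution $\C$ that equals $t^{1/\rho}$ times a power series with constant term~$1$. Put $\B=t^{-1/\rho}\C$ and $\A=(1+t)^{1/\rho}\B$, so that $\A^\rho=\B^\rho+\C^\rho$. As functions of~$\tau$, continued from a neighborhood of~$\ii\infty$, these are the forms of \cite[\S\,7.1]{Maier}.

\begin{theorem}[Maier]
The function $\E=\upsilon(\C^\rho)'/\C^\rho$ is quasi-modular of weight $2$ and depth $\le1$, and
\begin{gather*}
\upsilon(\A^\rho)'-\E\A^\rho=\upsilon(\B^\rho)'-\E\B^\rho=-\A^{\rho(1-\alpha)}\B^{\rho(1-\beta)},\\
\upsilon\rho\,\E'=\E^2-\A^{\rho(1-2\alpha)}\B^{\rho(1-2\beta)}.
\end{gather*}
Moreover, $u=\dot\C/\C$ satisfies
\begin{equation}
\label{eq:factored}
F_\alpha F_\beta=\rho^2(\alpha-\beta)^2u_4^3u_6^2,
\end{equation}
where $F_\lambda=(1-2\lambda)u_4(u_8+4\rho u_4^2)-(1-3\lambda)u_6^2$.
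\end{theorem}

\begin{proof}
Rescale $\tau$ so that $\upsilon=1$. For the moment, define $\C$ instead as $(t'/\phi)^{1/2}$, and define $\A,\B,\E$ from it as above. Both $t'$ and~$\phi$ have order $1-\alpha$ at~$P$, order $-1-\beta$ at~$Q$, and order~$0$ away from the vertices. As $\HH$ is simply connected, $\C$ is a single-valued weight-$1$ form, and it vanishes only at~$\ii\infty$. There, for a suitable branch, $t^{-1/\rho}\C$ is a power series in~$t$ with constant term~$1$.

Let $f=t'/t$ and $g=\E^2-\rho\E'$, and apply Lemma~\ref{lem:cov} to~$\C$. The modular function $(1+t)g/f^2$ can have poles only at $P$ and~$Q$. Its orders there are the integers $\Ord_Pg+2\alpha-1$ and $\Ord_Qg+2\beta-1$. Both exceed~$-1$, since at each vertex either the angle is positive or $g$ vanishes. Evaluating at $\ii\infty$ then gives $g=f^2/(1+t)$.

From $t'=\phi\,\C^2$ we get $f=\phi\,\C^2/t$ and $(1/\C)'=-\phi\,\C_t$. Hence
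\[
g=\rho^2\C\,(1/\C)''=-\rho^2\phi\,\C^3(\phi\,\C_t)_t.
\]
So $g=f^2/(1+t)$ is exactly~\eqref{eq:PF}, and the two definitions of~$\C$ agree. Also $f=(1+t)^{1-\alpha}\B^2=\A^{\rho(1-\alpha)}\B^{-\rho\beta}$. The system now follows as at the end of~\S\,\ref{sec:system}.

Equations~\eqref{eq:xz} hold with $x=(2\pi\ii/\rho)f$ and $z=x/(1+t)$. They give
\[
\delta x=\rho x\bigl(\beta x-(1-\alpha)z\bigr),\qquad
\delta z=\rho z\bigl(\alpha z-(1-\beta)x\bigr).
\]
Hence \eqref{eq:s} holds with $s=\rho(1-2\beta)x+\rho(1-2\alpha)z$, for which $\delta s=\rho s(\beta x+\alpha z)+4\rho u_4$. Therefore
\[
F_\alpha=su_4^2\bigl[\alpha s-\rho(1-2\alpha)(\beta x+\alpha z)\bigr]=\rho(\alpha-\beta)\,xsu_4^2.
\]
By symmetry $F_\beta=\rho(\beta-\alpha)\,zsu_4^2$. Multiplying the two gives~\eqref{eq:factored}.
\end{proof}

\begin{remark}
When multiplied by $(1-\alpha-\beta)^4$ and expanded, \eqref{eq:factored} becomes the six-term equation of weight~$24$ in \cite[Thm.~6.4]{Maier}, with $\gamma=0$. That equation was obtained there by computer algebra, and in \cite[\S\,3]{AJR} by a longer elimination.
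\end{remark}

\end{document}
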